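\documentclass{article}
\usepackage{amssymb,amsmath,theorem}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\arabic{section}.\arabic{punct}}
\def\punct{\refstepcounter{punct}\thepunct. }
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\sm{\smallskip}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\bfk{\mathbf k}
\def\bfz{\mathbf z}
\def\fra{\mathfrak a}
\def\cT{\mathcal T}
\def\U{\mathrm U}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\Sp{\mathrm{Sp}}
\def\Cl{\mathrm{Cl}}
\def\Mat{\mathrm{Mat}}
\def\tr{\mathop{\mathrm{tr}}\nolimits}
\def\la{\langle}
\def\ra{\rangle}
\def\wt{\widetilde}

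\begin{document}

\begin{center}
\Large\bf
Clifford groups, homology coverings of graphs,
and strongly convergent representations of free groups
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small
We show that the regular representation of a free group is a strong limit of
representations by Clifford unitaries, i.e., by elements of the normalizer of the
finite Heisenberg group acting in $\ell^2\bigl((\Z/d\Z)^n\bigr)$.
Here $d\ge2$ is arbitrary and fixed, and $n\to\infty$. Each generator acts as a fixed
affine permutation multiplied by a random quadratic phase. The upper estimate for norms is uniform
on the whole group algebra, and there are versions with large matrix coefficients and for tensor powers.
The proof has two ingredients. The first is an affine action such that on every orbit any
$cn^{4/3}$ values of a random quadratic polynomial are independent.
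The second is a lower bound for sizes of frequently branching subgraphs in homology coverings.
}

\section{Strong convergence in finite groups of unitary matrices}

{\bf\punct Strong convergence.}
Let $F$ be the free group with generators $s_1,\dots,s_r$, where $r\ge2$, and let $\lambda$ be its
left regular representation. A sequence of finite-dimensional unitary representations $\pi_n$
{\it converges strongly} to $\lambda$ if
$$
\lim_{n\to\infty}\|\pi_n(f)\|=\|\lambda(f)\|\qquad\text{for all $f\in\C[F]$}.
$$
The same definition applies to any discrete group, see the survey \cite{Mag}.

Suppose that the normalized trace of $\pi_n(w)$ tends to $0$ for each $w\ne1$.
Then the normalized trace of $\pi_n\bigl((f^*f)^l\bigr)$ tends to
$\la\lambda(f^*f)^l\delta_1,\delta_1\ra$. We take the root of degree $2l$, let $l\to\infty$, and get
\begin{equation}
\liminf_{n\to\infty}\|\pi_n(f)\|\ge\|\lambda(f)\|.
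\label{eq:lower}
\end{equation}
The difficulty lies in the opposite inequality, which can be spoiled by a single vector.

\sm

{\bf\punct Known models.}
The question of existence of such sequences goes back to Voiculescu \cite{Voi}.
The main constructions are the following.

\sm

1) Haagerup and Thorbj{\o}rnsen \cite{HT} obtained the first example from Gaussian matrices.
Collins and Male \cite{CM} proved strong convergence for Haar distributed elements of $\U(N)$.

\sm

2) Bordenave and Collins \cite{BC1} proved it for uniformly distributed permutations
acting on vectors with zero sum. Another proof is in \cite{CGTH}.

\sm

3) The defining representations of unitary and symmetric groups can be replaced by many
other representations, see \cite{BC2}, \cite{MS}, \cite{Cas}.

\sm

4) One can fix a graph on $N$ vertices with few short cycles and put random signs on its edges, as
Bilu and Linial \cite{BL} did. Mohanty, O'Donnell, and Paredes \cite{MOP} got the asymptotically
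sharp bound for the signed adjacency operator, and O'Donnell and Wu \cite{OW} treated
arbitrary polynomials. They need only that any $C\log N$ signs be almost independent,
with $C$ depending on the required precision. These two papers are the closest to ours.

\sm

{\bf\punct Clifford groups.\label{ss:clifford}}
Fix $d\ge2$ and set $Z=(\Z/d\Z)^n$. Let $e_z$ be the standard basis of $\ell^2(Z)$.
The {\it Heisenberg group} is generated by translations of $Z$, by
multiplications by characters of $Z$, and by scalars of modulus $1$.
The {\it Clifford group} $\Cl(n,d)$ is its normalizer in $\U(d^n)$. It is finite modulo scalars.
For an odd prime $d$ it is generated by the Heisenberg group and the Weil
representation of $\Sp(2n,\F_d)$. For $d=2$ it is the group of unitary stabilizer circuits on $n$ qubits.

\sm

{\sc Example.} Let $p$ be a prime divisor of $d$, and let $\psi(t)=\exp(2\pi it/p)$ for $t\in\F_p$.
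Let $q$ be a polynomial of degree $\le2$ in $n$ variables over $\F_p$. Reduction modulo $p$ makes it
a function on $Z$. Let $T$ be an affine bijection of $Z$. Then the operator
\begin{equation}
e_z\mapsto\psi\bigl(q(z)\bigr)\,e_{Tz}
\label{eq:monomial}
\end{equation}
belongs to $\Cl(n,d)$. Indeed, $T$ normalizes the Heisenberg group, and each function
$z\mapsto\psi\bigl(q(z+v)-q(z)\bigr)$ is proportional to a character.
\hfill$\boxtimes$

\sm

{\bf\punct The problem.}
{\it Can homomorphisms $F\to\Cl(n,d)$ converge strongly to $\lambda$?}
This is the existence part of the problem of strong convergence for random Clifford unitaries.
To our knowledge, no example was known for any $d$.

The obstacle is the following. A moment of order $l$ determines the norm of a matrix of size $d^n$
up to the factor $d^{n/l}$. So we need moments with $l/n\to\infty$.
For $d=2$ the Clifford group differs from $\U(2^n)$ already in the fourth moments \cite{ZKGG},
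and the stable range of its invariant theory ends at order about $n$, see \cite{GNW}.
The same bound on the length of words occurs for finite classical groups acting on vectors, see
\cite{EJ}, \cite{EPS}. The known estimates of norms in this setting are of a different kind.
Eberhard and Jezernik \cite{EJ} obtain a spectral gap for sufficiently many random
generators, and Lancien \cite{Lan} treats unitary designs with a number of generators growing with the
dimension.

Nor do the results of \cite{MOP}, \cite{OW} apply directly to the operators (\ref{eq:monomial}), since
values of a quadratic polynomial satisfy short relations. For instance, over $\F_2$ their sum
over any three-dimensional affine subspace is zero.

\sm

{\bf\punct Purpose of the paper.} We show that the answer is positive for every $d$.
Denote by $|w|$ the length of a reduced word $w$. For $f=\sum a_w w$ set
$$
\|f\|_*=\sum_w(1+|w|)\,|a_w|.
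$$

\begin{theorem}
\label{th:main}
Fix $r\ge2$ and $d\ge2$. There are constants $c$, $C>0$ such that for every sufficiently large $n$
there is a homomorphism $\pi_n:F\to\Cl(n,d)$ with the following properties.

\sm

{\rm a)} For all $f\in\C[F]$,
\begin{equation}
\|\pi_n(f)\|\le\|\lambda(f)\|+\frac C{\sqrt{\log n}}\,\|f\|_*.
\label{eq:main}
\end{equation}

{\rm b)} $\tr\pi_n(w)=0$ for $0<|w|<c\log n$.

\sm

In particular, $\pi_n$ converges strongly to $\lambda$.
\end{theorem}

The generators act by operators of the form (\ref{eq:monomial}). For qubits these are real matrices
composed of the gates NOT, CNOT, Z, CZ, and they generate a finite $2$-group.
The proof of Theorem \ref{th:main} uses no earlier result on strong convergence.

\sm

{\bf\punct What remains open.}
Our random operators are not uniformly distributed on the Clifford group, and we do not prove strong convergence
for the uniform distribution. Corollary \ref{cor:absorb} gives it only after adding $O(n^{4/5})$ auxiliary
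coordinates. Also, our representations are reducible, so they do not produce quantum expanders.

\sm

{\bf\punct Notation.} Throughout the paper,

\sm

--- $r$, $d$, and a prime divisor $p$ of $d$ are fixed, and $\Delta=2r$;

\sm

--- $c$, $C$ are positive constants depending only on $r$, $d$, and $n$ is large in terms of $r$, $d$;

\sm

--- $\E$ is the expectation, $\tr$ is the non-normalized trace;

\sm

--- the {\it Cayley graph} of a quotient $G$ of $F$ has an edge $(\gamma,j)$ from $\gamma$
to $s_j\gamma$ for each $\gamma\in G$ and $j\le r$; paths can pass edges in both directions;

\sm

--- $\lambda_G$ is the representation of $F$ by left translations in $\ell^2(G)$;

\sm

--- if $f=\sum a_w\otimes w$ is a finite sum with operator coefficients and $\rho$ is a unitary
representation, then $\rho(f)=\sum a_w\otimes\rho(w)$ and $\|f\|_*=\sum(1+|w|)\|a_w\|$.

\section{Construction of representations}

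{\bf\punct A tower of three $p$-groups.\label{ss:tower}}
Let $\nu$ be the largest integer such that $M:=p^{3\nu}$ satisfies $2rM^9\le n$. Set
$$
h=M^6,\qquad K=h^2.
$$
Then $\nu\ge c\log n$ and
\begin{equation}
c\,n^{4/3}\le K\le n^{4/3}.
\label{eq:K}
\end{equation}

The matrices $\begin{pmatrix}1&p\\0&1\end{pmatrix}$, $\begin{pmatrix}1&0\\p&1\end{pmatrix}$
freely generate a free group. Therefore
$$
s_j\mapsto\begin{pmatrix}1&p\\0&1\end{pmatrix}^{j}\begin{pmatrix}1&0\\p&1\end{pmatrix}
\begin{pmatrix}1&p\\0&1\end{pmatrix}^{-j}
$$
is an embedding $F\to\SL(2,\Z)$. Let $N_0\subset F$ be the kernel of the reduction modulo $p^\nu$.
All our matrices are congruent to $1$ modulo $p$, so $F/N_0$ is a $p$-group of order $\le M$.
A nontrivial element $w\in N_0$ has an entry of absolute value $\ge p^\nu-1$, while its entries are
at most $C^{|w|}$ in absolute value (this is the argument of Margulis \cite{Mar}). Hence the least length $g$
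of such an element satisfies
\begin{equation}
g\ge c\log n.
\label{eq:girth}
\end{equation}

Define normal subgroups and quotients
$$
N_1=[N_0,N_0]\,N_0^p,\qquad N_2=[N_1,N_1]\,N_1^p,
$$
$$
Q=F/N_0,\qquad\Gamma=F/N_1,\qquad G=F/N_2.
$$
These quotients are finite $p$-groups. We denote their Cayley graphs by $X_0$, $X_1$, $X_2$.
The girth of each of them is at least $g$.

\sm

{\bf\punct A local algebra.}
The group $N_0$ is free of rank $D=1+(r-1)|Q|\le rM$. So the normal subgroup
$E=N_0/N_1$ of $\Gamma$ is isomorphic to the additive group of the field $\bfk$ with $p^D$ elements.
Fix an isomorphism $\iota:E\to\bfk$. Define $\F_p$-linear maps $\mu_k:\F_p[\Gamma]\to\bfk$ by
$$
\mu_k(\gamma)=\begin{cases}\iota(\gamma)^k,&\gamma\in E;\\0,&\gamma\in\Gamma\setminus E,\end{cases}
$$
where $0^0=1$. Consider the two-sided ideal
$$
\fra=\bigl\{x\in\F_p[\Gamma]:\ \mu_k(\gamma x\gamma')=0
\text{ for all $\gamma,\gamma'\in\Gamma$ and $0\le k<h$}\bigr\}
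$$
and the algebra $A=\F_p[\Gamma]/\fra$. Tensor products of $A$ are taken over $\F_p$.

\begin{proposition}
\label{pr:algebra}
{\rm a)} $A=\F_p\cdot1\oplus J$, where $J$ is a nilpotent ideal. The image of $\Gamma$ lies in
$1+J$, and $\dim A\le n/2$.

\sm

{\rm b)} Let $\gamma_1,\dots,\gamma_m\in\Gamma$ be distinct and $m\le K$. Then the elements
$\gamma_i\otimes\gamma_i$ of $A\otimes A$ are linearly independent.
\end{proposition}

The point is that $K$ is much larger than $\dim A$.

\sm

{\bf\punct An affine action.\label{ss:affine}}
The group $\Gamma$ acts on
$$
\Omega=(1+J)\times(1+J)
$$
by $\gamma(x,y)=(\gamma x,\gamma y)$. {\it This action is free.} Indeed, elements of $1+J$ are invertible,
and the map $\Gamma\to A$ is injective by Proposition \ref{pr:algebra}.b.

The set $\Omega$ is an affine space over $\F_p$ of dimension $\le n$, and $\Gamma$ acts by affine maps.
In a basis compatible with the filtration $J\supset J^2\supset\dots$ their linear parts are
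unitriangular. Adding coordinates fixed by $\Gamma$, we get an affine action of $\Gamma$ on $\F_p^n$.
Lift the map corresponding to $s_j$ to an affine map with integer coefficients and unitriangular linear part,
and reduce the lift modulo $d$. We get affine bijections $T_1,\dots,T_r$ of $Z$, and so an action
of $F$ on $Z$. The maps
$$
Z\to\F_p^n\to\Omega
$$
are $F$-equivariant. We denote their composition by $z\mapsto\bigl(x(z),y(z)\bigr)$.

\sm

{\bf\punct Random Clifford unitaries.}
Let $q_1,\dots,q_r$ be independent uniformly distributed polynomials of degree $\le2$
in $n$ variables over $\F_p$. Define a random homomorphism $\pi_n:F\to\Cl(n,d)$ by
\begin{equation}
\pi_n(s_j)\,e_z=\psi\bigl(q_j(z)\bigr)\,e_{T_jz}.
\label{eq:pi}
\end{equation}
We also consider the mixed tensor powers
$$
\pi_n^{a,b}=\pi_n^{\otimes a}\otimes\overline\pi_n^{\,\otimes b}.
$$
They act in $\ell^2(Z^{a+b})$. Denote by $\sigma$ the permutation representation
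of $F$ in the same space.

\begin{proposition}
\label{pr:mean}
Let $a\not\equiv b\pmod p$ and $|w|\le K$. Then
$$
\E\,\pi_n^{a,b}(w)=\begin{cases}\sigma(w),&w\in N_2;\\0,&w\notin N_2.\end{cases}
$$
\end{proposition}

Thus the moments are known exactly for words whose length is far beyond $n$.

\sm

{\bf\punct Estimates of norms.} Theorem \ref{th:main} follows from the next statement.

\begin{theorem}
\label{th:random}
Let $a\not\equiv b\pmod p$, $a+b\le n^{1/4}$, and $m\le\exp(n^{5/4})$.
For each $f\in\Mat(m,\C)\otimes\C[F]$ the inequality
$$
\|\pi_n^{a,b}(f)\|\le\|\lambda(f)\|+\frac C{\sqrt{\log n}}\,\|f\|_*
$$
holds with probability at least $1-e^{-n}$.
\end{theorem}

{\sc Remark.} The condition $a\not\equiv b$ cannot be dropped. If $a\equiv b\pmod p$, then
$\pi_n^{a,b}$ fixes the vector $\sum_z e_z\otimes\dots\otimes e_z$.
\hfill$\boxtimes$

\begin{corollary}
\label{cor:absorb}
Let $\rho_n$ be arbitrary unitary representations of $F$ of dimensions $\le\exp(n^{5/4})$.
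Then almost surely $\rho_n\otimes\pi_n$ converges strongly to $\lambda$.
\end{corollary}

\begin{corollary}
\label{cor:surface}
Let $\Pi$ be the fundamental group of a closed orientable surface of genus $\ge2$. For each $d\ge2$
there are homomorphisms $\Pi\to\Cl(n,d)$ converging strongly to the regular representation of $\Pi$.
\end{corollary}

{\bf\punct Structure of the paper.}
Section \ref{s:graphs} concerns graphs only. It shows that $\lambda_G$ almost obeys the norm bounds of
$\lambda$ on vectors supported by a ball of radius $K$, although this ball is not a tree.
The statements formulated above are proved in Section \ref{s:proofs}.

\section{Branching subgraphs, homology coverings, and random forests}
\label{s:graphs}

{\bf A. Branching subgraphs}

\bigskip

{\bf\punct Definition.}
In this section graphs have no loops or multiple edges, and $L\ge2$ is an integer.
A path is {\it reduced} if it never returns at once along the edge just passed.
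The distance between two edges is the least distance between their ends.
A {\it thread} in a graph $H$ is a reduced path all of whose inner vertices have degree $2$ in $H$.

\begin{definition}
A finite nonempty graph is {\rm $L$-branching} if all its degrees are at least $2$ and it has no thread
with $L$ edges. Denote by $\beta_L(X)$ the least number of edges in an $L$-branching subgraph of $X$,
or $\infty$ if there is no such subgraph.
\end{definition}

Components of an $L$-branching graph are $L$-branching. A cycle is not, since it has threads
of any length. An $L$-branching graph has at least as many edges as vertices%
\footnote{Graphs without $L$-branching subgraphs are essentially the path-degenerate graphs of graph theory,
see \cite{NO}. Lemma \ref{l:moore} is the usual Moore bound.}.

\begin{lemma}
\label{l:moore}
If $X$ has girth $\ge g$, then $\beta_L(X)\ge2^{g/(2L)-1}$.
\end{lemma}

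{\sc Proof.} In an $L$-branching subgraph each directed edge starts at least two reduced paths
with $L$ edges. Hence it starts at least $2^k$ reduced paths with $1+k(L-1)$ edges.
If $kL<g/2$, these paths end at distinct vertices. Take the largest such $k$.
\hfill$\square$

\sm

{\bf\punct Projections and removal of edges.}

\begin{lemma}
\label{l:image}
The image of an $L$-branching subgraph $H$ under a covering map is $L$-branching.
\end{lemma}

{\sc Proof.} A covering is injective on the edges at a vertex, so degrees in the image are at least $2$.
If a vertex of the image has degree $2$, then each of its preimages in $H$ has degree $2$, and the two edges at
the preimage project onto the two edges at this vertex. Therefore any thread of the image lifts, edge by edge,
to a thread of $H$.
\hfill$\square$

\begin{lemma}
\label{l:removal}
Let $H$ be an $L$-branching graph of girth $\ge2L$. Let $S$ be a set of its edges with pairwise
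distances $\ge3L$. Then every component of the graph $H-S$, obtained by removing these edges,
contains a $2L$-branching subgraph.
\end{lemma}

{\sc Proof.} Call vertices of degree $\ge3$ in $H$ {\it nodes}, and threads joining two nodes {\it arcs}.
Each edge lies on a unique arc. An arc has fewer than $L$ edges, so its ends are distinct and it contains
at most one edge of $S$.

Delete the edges and the inner vertices of all arcs meeting $S$. Denote the remaining graph by $H'$,
and mark the ends of the deleted arcs. Since the edges of $S$ are at distances $\ge3L$,
ends of different deleted arcs neither coincide nor are joined by an arc. By the assumption on the girth,
the two ends of a deleted arc are not joined by another arc.

So each node loses at most one edge, and all degrees in $H'$ are at least $2$.
A reduced path in $H'$ with $2L$ edges has a node strictly inside each of its halves. Hence two of its inner
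vertices are the ends of an arc contained in $H'$. One of them is not marked, and it has degree $\ge3$ in $H'$.
Thus $H'$ is $2L$-branching.

Finally, each vertex of $H$ is connected in $H-S$ to a node. So each component
of $H-S$ contains a component of $H'$.
\hfill$\square$

\sm

{\bf\punct Homology coverings.\label{ss:coverings}}
Let $X$ be a finite connected graph with oriented edges. The {\it flow} of a path is the function
assigning to an edge the number of its forward passages minus the number of its backward passages, modulo $p$.
A path with zero flow is closed, since the boundary of the flow is the difference of the ends.

The {\it homology covering} $\theta:\wt X\to X$ corresponds to the subgroup $[N,N]N^p$ of $N=\pi_1(X)$.
The quotient $N/[N,N]N^p$ is $H_1(X,\F_p)$, so a path in $\wt X$ is closed if and only if
its projection has zero flow. In particular, $X_1\to X_0$ and $X_2\to X_1$ are homology coverings.

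It follows that {\it the two ends of an edge $\wt e$ of $\wt X$ lie in different components of
$\wt X-\theta^{-1}(\theta\wt e)$}. Indeed, otherwise we would get a closed path in $\wt X$ whose projection
passes $\theta\wt e$ exactly once%
\footnote{For $p=2$ these cuts are the walls of Arzhantseva, Guentner, and \v Spakula \cite{AGS}.
An exponential gain similar to Proposition \ref{pr:exp} is known for F{\o}lner sets of wreath products,
see Erschler \cite{Ers}.}.

\begin{proposition}
\label{pr:exp}
Let $X$ have degrees $\le\Delta$ and girth $\ge4L$. Then
$$
\log_2\beta_L(\wt X)\ge\Delta^{-4L}\,\beta_{2L}(X).
$$
\end{proposition}

{\sc Proof.} Let $H\subset\wt X$ be a connected $L$-branching subgraph with $v$ vertices.
We construct by induction

\sm

--- a set $S_k$ of $k$ edges of $X$ with pairwise distances $\ge3L$;

\sm

--- a component $H_k$ of $H-\theta^{-1}(S_k)$ with at most $2^{-k}v$ vertices.

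\sm

We start with $S_0=\varnothing$, $H_0=H$. Suppose that $S_k$, $H_k$ are given and
\begin{equation}
k\,\Delta^{4L}<\beta_{2L}(X).
\label{eq:continue}
\end{equation}
Distinct vertices in one fiber of $\theta$ are at distance $\ge4L$, so distinct lifts of one edge are at distance
$\ge4L-2\ge3L$. Lifts of different edges of $S_k$ are also at distance $\ge3L$.
By Lemma \ref{l:removal}, $H_k$ contains a $2L$-branching subgraph.
By Lemma \ref{l:image}, $\theta(H_k)$ has at least $\beta_{2L}(X)$ edges.

At most $\Delta^{3L+1}\le\Delta^{4L}$ edges of $X$ lie at distance $<3L$ from a given edge.
By (\ref{eq:continue}), there is an edge $\wt e$ of $H_k$ whose image $e$ is at distance $\ge3L$
from all edges of $S_k$. Set $S_{k+1}=S_k\cup\{e\}$. The ends of $\wt e$ lie in two different components of
$H_k-\theta^{-1}(e)$, and we take the smaller one as $H_{k+1}$.

The process continues as long as (\ref{eq:continue}) holds, and $v\ge2^k$ at each step.
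Since $H$ has at least $v$ edges, the statement follows.
\hfill$\square$

\sm

{\bf\punct Balls in the graph $X_2$.}
We return to the tower of Subsection \ref{ss:tower}.

\begin{proposition}
\label{pr:ball}
There is $\epsilon=\epsilon(r,d)>0$ such that for large $n$ and
$$
L=\bigl\lfloor\epsilon\sqrt{\log n}\bigr\rfloor
$$
the subgraph of $X_2$ induced on a ball of radius $K$ has no $L$-branching subgraphs.
\end{proposition}

{\sc Proof.} By (\ref{eq:girth}), all three graphs have girth $\ge8L$ for large $n$.
Lemma \ref{l:moore} and Proposition \ref{pr:exp} give
$$
\log_2\beta_{2L}(X_1)\ge\Delta^{-8L}\beta_{4L}(X_0)\ge\Delta^{-8L}\,2^{g/(8L)-1}.
$$
If $\epsilon$ is small enough, the right-hand side is at least $\exp\sqrt{\log n}$ for large $n$.
Hence $\beta_{2L}(X_1)\ge n^4$. Since $\Delta^{4L}\le n$, a second application of Proposition \ref{pr:exp} gives
$$
\beta_L(X_2)\ge2^{n^3}.
$$
The ball has at most $\Delta^{K+2}$ edges. By (\ref{eq:K}), this is less than $2^{n^3}$.
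\hfill$\square$

\bigskip

{\bf B. Forests and norms}

\bigskip

{\bf\punct Random forests.}

\begin{lemma}
\label{l:forest}
Let $Y$ be a finite graph of girth $>L$ without $L$-branching subgraphs. Then there is a random
forest $\cT\subset Y$ that contains all vertices of $Y$ and omits each edge with probability $\le1/L$.
\end{lemma}

{\sc Proof.} We use induction on the number of vertices. If $Y$ has a vertex of degree $\le1$,
we delete it, choose a forest in the rest, and restore the vertex with its edge, if any.

Otherwise a nonempty $Y$ has a thread with $L$ edges. Its vertices are distinct, since the girth is $>L$.
Delete the edges and the inner vertices of the thread, choose a forest in the rest, and restore everything except
one uniformly chosen edge of the thread. No cycle appears, because a cycle containing one edge of the thread
contains all of them.
\hfill$\square$

\sm

{\bf\punct A local estimate of norms.}

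\begin{proposition}
\label{pr:local}
Let $Y$ be a finite induced subgraph of the Cayley graph of a quotient $G$ of $F$, and let $Y$ satisfy the
assumptions of Lemma {\rm\ref{l:forest}}. Let $f=\sum_{|w|\le R}a_w\otimes w$, where $a_w$ are operators in a
Hilbert space $V$. Let $\xi\in V\otimes\ell^2(G)$, and let the $R$-neighborhood of the support of $\xi$
be contained in $Y$. Then
$$
\|\lambda_G(f)\xi\|\le\Bigl(\|\lambda(f)\|+\frac{\|f\|_*}L\Bigr)\|\xi\|.
$$
\end{proposition}

{\sc Proof.} Take the forest $\cT$ of Lemma \ref{l:forest}. A reduced word $w$ and a vertex $\gamma$ determine a
path from $\gamma$ to $w\gamma$. Set $\chi(w,\gamma)=1$ if this path lies in $\cT$, and
$\chi(w,\gamma)=0$ otherwise. Define an operator $B_\cT$ in $V\otimes\ell^2(Y)$ by
$$
B_\cT(v\otimes\delta_\gamma)=\sum_w\chi(w,\gamma)\,a_wv\otimes\delta_{w\gamma}.
$$
It is a direct sum over the components of $\cT$. Each component lifts isomorphically to a subtree of the
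Cayley graph of $F$. A subtree contains the reduced path between any two of its vertices, so the corresponding
summand of $B_\cT$ is the compression of $\lambda(f)$ to this subtree. Hence $\|B_\cT\|\le\|\lambda(f)\|$.

Next,
$$
\lambda_G(f)\xi-\E B_\cT\,\xi=
\sum_w\sum_\gamma\bigl(1-\E\chi(w,\gamma)\bigr)\,a_w\xi(\gamma)\otimes\delta_{w\gamma}.
$$
For $\gamma$ in the support of $\xi$ the path lies in $Y$, and so $1-\E\chi(w,\gamma)\le|w|/L$.
For a fixed $w$ the terms of the inner sum are orthogonal. Therefore the norm of this sum is at most
$L^{-1}|w|\,\|a_w\|\,\|\xi\|$.
\hfill$\square$

\section{Proofs}
\label{s:proofs}

{\bf\punct The algebra $A$. Proof of Proposition \ref{pr:algebra}.}
a) We have $\mu_0(1)=1$, so $A\ne0$. Since $\Gamma$ is a finite $p$-group, the augmentation ideal of $\F_p[\Gamma]$
is nilpotent. Let $J$ be its image in $A$. Then $1\notin J$, so $A=\F_p\cdot1\oplus J$, and
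$\gamma-1\in J$ for $\gamma\in\Gamma$.

For $e$, $e'\in E$ and $x\in\F_p[\Gamma]$ we have
$$
\mu_k(exe')=\sum_{i=0}^k\binom ki\bigl(\iota(e)+\iota(e')\bigr)^{k-i}\mu_i(x).
$$
For $x\in E$ this is the binomial formula, and for $x\in\Gamma\setminus E$ both sides vanish.
Therefore in the definition of $\fra$ it suffices to let $\gamma$, $\gamma'$ range over a set of representatives of
$\Gamma/E=Q$. We get $|Q|^2h$ linear conditions with values in $\bfk$, hence
$$
\dim A\le|Q|^2hD\le rM^9\le n/2.
$$

b) Suppose that $\sum_{\gamma\in S}c_\gamma\,\gamma\otimes\gamma=0$, where $1\le|S|\le K$ and all
$c_\gamma\in\F_p$ are nonzero. Multiplying by $\gamma^{-1}\otimes\gamma^{-1}$ for some $\gamma\in S$, we can
assume that $1\in S$.

For $i$, $k<h$ the maps $\mu_i$, $\mu_k$ are well defined on $A$. Since $h$ is a power of $p$, the map
$$
(x,y)\mapsto\mu_i(x)\,\mu_k(y)^h
$$
from $A\times A$ to $\bfk$ is $\F_p$-bilinear. Applying it to our relation, we get
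$$
\sum_{\gamma\in S\cap E}c_\gamma\,\iota(\gamma)^{i+hk}=0.
$$
The exponents $i+hk$ run through $0,1,\dots,K-1$. The elements $\iota(\gamma)$ are distinct, and their number is
between $1$ and $K$. This contradicts the non-vanishing of the Vandermonde determinant%
\footnote{This last step is the standard construction of $K$-wise independent variables from polynomials,
see, e.g., \cite{ABI}. The Frobenius map lets us obtain $K$ powers from two sets of $\sqrt K$ powers.}.
\hfill$\square$

\sm

{\bf\punct Mean values. Proof of Proposition \ref{pr:mean}.}
Fix $\bfz=(z_1,\dots,z_{a+b})\in Z^{a+b}$. Set $\epsilon_i=1$ for $i\le a$ and $\epsilon_i=-1$ for $i>a$.
For a polynomial $q$ and $\gamma\in\Gamma$ denote
$$
q(\gamma\bfz)=\sum_i\epsilon_i\,q(\gamma z_i).
$$
This makes sense, because $q$ depends only on the reduction modulo $p$, and $F$ acts on $\F_p^n$ through $\Gamma$.

Let $c_w(\gamma,j)$ be the flow of the path in $X_1$ that starts at $1$ and is determined by $w$.
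Applying (\ref{eq:pi}) letter by letter, we get
\begin{equation}
\pi_n^{a,b}(w)\,e_\bfz=\prod_{j=1}^r\psi\bigl(\Lambda_j(q_j)\bigr)\cdot e_{w\bfz},
\qquad\text{where}\quad
\Lambda_j(q)=\sum_{\gamma\in\Gamma}c_w(\gamma,j)\,q(\gamma\bfz).
\label{eq:phase}
\end{equation}
By Subsection \ref{ss:coverings}, $c_w=0$ if and only if $w\in N_2$. In this case
$\pi_n^{a,b}(w)=\sigma(w)$.

Let $w\notin N_2$. Choose $j$ with $c_w(\cdot,j)\ne0$. The support of this function has at most $|w|\le K$
points. By Proposition \ref{pr:algebra}.b,
$$
t:=\sum_\gamma c_w(\gamma,j)\,\gamma\otimes\gamma\ne0\qquad\text{in $A\otimes A$}.
$$
Consider the element
$$
u:=\sum_i\epsilon_i\,x(z_i)\otimes y(z_i).
$$
It equals $a-b\ne0$ modulo the nilpotent ideal $J\otimes A+A\otimes J$. So {\it $u$ is invertible for every $\bfz$},
and $tu\ne0$. Choose a linear functional $B$ on $A\otimes A$ with $B(tu)\ne0$. The function
$$
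q_B(z)=B\bigl(x(z)\otimes y(z)\bigr)
$$
is a polynomial of degree $\le2$, and
$$
\Lambda_j(q_B)=\sum_\gamma c_w(\gamma,j)\,B\bigl((\gamma\otimes\gamma)u\bigr)=B(tu)\ne0.
$$
Thus $\Lambda_j$ is a nonzero linear functional on the space of polynomials of degree $\le2$.
Hence $\E\,\psi(\Lambda_j(q_j))=0$. The factors in (\ref{eq:phase}) are independent, so the mean of their product
is zero.
\hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:random}.\label{ss:moments}}
Take $L$ from Proposition \ref{pr:ball}, and write $\pi$ for $\pi_n^{a,b}$. We can assume that $f\ne0$.
Let $f_0$ be the part of $f$ supported by words of length $\le L$. For any unitary representation $\rho$,
\begin{equation}
\|\rho(f-f_0)\|\le\|f\|_*/L.
\label{eq:tail}
\end{equation}
Set
$$
l=\Bigl\lfloor\frac K{2L}\Bigr\rfloor,\qquad\varkappa=\|\lambda(f_0)\|+\frac{\|f\|_*}L.
$$
The element $(f_0^*f_0)^l$ is supported by words of length $\le K$. The indicator function of $N_2$ is
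$\la\lambda_G(w)\delta_1,\delta_1\ra$. So Proposition \ref{pr:mean} gives
\begin{equation}
\E\tr\pi\bigl((f_0^*f_0)^l\bigr)=
\sum_v\Bigl\la(\sigma\otimes\lambda_G)\bigl((f_0^*f_0)^l\bigr)\,v\otimes\delta_1,\,v\otimes\delta_1\Bigr\ra,
\label{eq:moment}
\end{equation}
where $v$ ranges over an orthonormal basis of $V=\C^m\otimes\ell^2(Z^{a+b})$.

We regard $a_w\otimes\sigma(w)$ as coefficients acting in $V$. The representation $\sigma\otimes\lambda$
is a multiple of $\lambda$ (Fell's absorption principle), hence
$$
\|(\sigma\otimes\lambda)(f_0)\|=\|\lambda(f_0)\|.
$$
Let the $2l$ factors $f_0$, $f_0^*$ act on $v\otimes\delta_1$ one after another. After $k$ steps the vector is
supported by the ball of radius $kL$ about $1$ in $X_2$. By Proposition \ref{pr:ball}, we can apply Proposition
\ref{pr:local} at each step, with $R=L$ and with the ball of radius $K$ as $Y$. So each step multiplies the norm by at
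most $\varkappa$, and (\ref{eq:moment}) implies
$$
\E\,\|\pi(f_0)\|^{2l}\le m\,d^{\,n(a+b)}\,\varkappa^{2l}.
$$
By the Markov inequality, the probability that $\|\pi(f_0)\|>(1+1/L)\varkappa$ is at most
$$
m\,d^{\,n(a+b)}\,(1+1/L)^{-2l}\le\exp\bigl\{(1+\log d)\,n^{5/4}-l/L\bigr\}.
$$
By (\ref{eq:K}), $l/L\ge c\,n^{4/3}/\log n$. So for large $n$ this probability is less than $e^{-n}$.

Outside this event we use (\ref{eq:tail}) for $\pi$ and $\lambda$, together with $\|\lambda(f)\|\le\|f\|_*$, and obtain
\begin{equation}
\|\pi(f)\|\le\Bigl(1+\frac1L\Bigr)\Bigl(\|\lambda(f)\|+\frac{2\|f\|_*}L\Bigr)+\frac{\|f\|_*}L
\le\|\lambda(f)\|+\frac{6\|f\|_*}L.
\label{eq:six}
\end{equation}
\hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:main}.}
a) Elements of $\C[F]$ supported by words of length $\le L$ form a space of complex dimension $\le\Delta^{L+1}$.
Its unit ball for the norm $\|\cdot\|_*$ contains a $(1/L)$-net with at most
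$$
(3L)^{2\Delta^{L+1}}=\exp\bigl(n^{o(1)}\bigr)
$$
points. So with probability at least $1-e^{-n/2}$ the inequality (\ref{eq:six}) holds for $\pi=\pi_n$ at all points of the net.
Both $\|\pi_n(f)\|$ and $\|\lambda(f)\|$ are $1$-Lipschitz for $\|\cdot\|_*$. Hence, by homogeneity, the inequality
holds on the whole space with $8$ in place of $6$. By (\ref{eq:tail}), it holds on $\C[F]$ with $10$ in place of $6$.
This is (\ref{eq:main}).

\sm

b) A word $w$ with $0<|w|<g$ has a nontrivial image in $\Gamma$. By Subsection \ref{ss:affine}, it has no fixed points
on $\Omega$, and so it has none on $Z$. Therefore the matrix $\pi_n(w)$ has zero diagonal for any $q_1,\dots,q_r$.
It remains to refer to (\ref{eq:girth}).

\sm

Strong convergence follows from a), b), and (\ref{eq:lower}).
\hfill$\square$

\sm

{\bf\punct Proof of Corollary \ref{cor:absorb}.}
For $f=\sum a_ww\in\C[F]$ apply Theorem \ref{th:random} to $f'=\sum a_w\rho_n(w)\otimes w$.
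We have $\|f'\|_*=\|f\|_*$, and $\|\lambda(f')\|=\|\lambda(f)\|$ by Fell's principle.
By the Borel--Cantelli lemma, almost surely
$$
\limsup_{n\to\infty}\|(\rho_n\otimes\pi_n)(f)\|\le\|\lambda(f)\|
$$
for all $f$ with coefficients in $\mathbb Q(i)$, and then for all $f$. For $w\ne1$ the trace of
$(\rho_n\otimes\pi_n)(w)$ vanishes for large $n$, so (\ref{eq:lower}) applies.
\hfill$\square$

\sm

{\bf\punct Surface groups. Proof of Corollary \ref{cor:surface}.}
Denote by $\lambda^\Pi$ the regular representation of $\Pi$. We use two known facts.

\sm

1) (Louder and Magee \cite{LM}.) For any finite $S\subset\Pi$ and $\epsilon>0$ there is a homomorphism
$\phi$ from $\Pi$ to a free group such that
$$
\|\lambda(\phi(f))\|\le\|\lambda^\Pi(f)\|+\epsilon\sum|a_\gamma|
\qquad\text{for all $f=\sum_{\gamma\in S}a_\gamma\gamma$}.
$$

2) The reduced $C^*$-algebra of $\Pi$ is simple, see \cite{Har}.

\sm

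The image of $\phi$ embeds in $F$, and an embedding of groups preserves regular norms. So we can assume that $\phi$ maps
to $F$. Take $\phi_k$ corresponding to an exhausting sequence $S_k$ and to $\epsilon=1/k$.
Let $k(n)\to\infty$ so slowly that
$$
\max_{\gamma\in S_{k(n)}}|\phi_{k(n)}(\gamma)|=o\bigl(\sqrt{\log n}\bigr).
$$
By (\ref{eq:main}), the representations $\rho_n=\pi_n\circ\phi_{k(n)}$ satisfy
$\limsup\|\rho_n(f)\|\le\|\lambda^\Pi(f)\|$. Hence the limit of $\|\rho_n(f)\|$ along any non-principal ultrafilter
extends to a nonzero $C^*$-seminorm on the reduced $C^*$-algebra of $\Pi$. By simplicity, this seminorm
coincides with the norm. So $\|\rho_n(f)\|\to\|\lambda^\Pi(f)\|$.
\hfill$\square$

\end{document}
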